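# Existence and stability of solitary states in adaptive nonlocal rings of arbitrary length

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study solitary states of $N$ adaptively coupled phase oscillators on a ring with coupling range $P$. Berner, Polanska, Schöll and Yanchuk described these states by a planar reduced model, whose stability they noted to be only a necessary condition. We prove that every hyperbolic rotation of that model generates a solitary state of the full network once $P$ exceeds a threshold that is independent of $N$. We count the unstable Floquet multipliers exactly and obtain a necessary and sufficient stability criterion. Neither slow adaptation nor a spectral gap of the network is required. For slow adaptation, the criterion gives the stability window $-\pi/2-\alpha<\beta<-\alpha$. The result also covers long rings, on which the background of a stable solitary state is far from in-phase.

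## 1 Introduction

In an adaptive network, nodes and links evolve together. Synaptic plasticity is the standard example, and phase oscillators with phase-dependent weights are its simplest model [2,3]. Such networks split into frequency clusters. The extreme case is a solitary state, in which one oscillator runs at a different frequency from all the others. Solitary states also occur without adaptation [4,5].

Berner, Polanska, Schöll and Yanchuk [1] observed solitary states in adaptive nonlocal rings. Assuming an in-phase background, they derived a planar model and described its pitchfork and homoclinic bifurcations through phase portraits. This leaves open whether a rotation of the planar model corresponds to a solution of the network, and when that solution is stable.

Related results rely on exact cluster synchrony or on approximations. For global adaptive coupling, antipodal multiclusters were expanded in the adaptation rate, assuming that they exist [6]. The invariant tori of [7] require all nodes of a cluster to receive equally many links from each other cluster. This fails for a solitary node on a ring with $N>2P+1$. The master stability function of [8] treats the synchronous state. For oscillators with inertia, asymptotic stability boundaries are known under global coupling [9], and complex networks have been treated through an averaged proxy system [10]. Solitary states have also been reported in adaptive pendulum networks [11]. We know of no earlier existence or stability proof for the adaptive ring.

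The main difficulty is that the spectral gap of the ring is of order $(P/N)^2$, whereas the solitary node perturbs its neighbors at order $1/P$. On long rings the perturbation is therefore much larger than the gap. We overcome this with two estimates that do not involve the gap: a Riccati inequality for the phase gradient, and a sector estimate for the linearization.

Section 2 introduces the model, and Sec. 3 states the main theorem. Section 4 proves it, using estimates from Apps. A and B. Section 5 treats slow adaptation. Section 6 compares the ring with the reduced model, with one proof deferred to App. C. Section 7 concludes.

## 2 Model

Let $N\ge 2P+1$ and $\eta=1/(2P)$, and write $j\sim i$ for $1\le|i-j|\le P$ along the ring. The model of [1] is

$$
\dot\phi_i=1-\eta\sum_{j\sim i}\kappa_{ij}f(\phi_i-\phi_j),\qquad
\dot\kappa_{ij}=-\epsilon\big(\kappa_{ij}+g(\phi_i-\phi_j)\big),\tag{1}
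$$

with $f(x)=\sin(x+\alpha)$, $g(x)=\sin(x+\beta)$ and $\epsilon>0$. We set

$$
\omega=-\sin\alpha\sin\beta,\quad A=-\cos\alpha\sin\beta,\quad D=-\sin(\alpha+\beta),\quad b=\cos(\alpha+\beta),
$$

so that

$$
h(x):=f(x)g(x)=-\omega-\tfrac D2\sin2x+b\sin^2x. \tag{2}
$$

Let $(Kx)_i=\eta\sum_{j\sim i}x_j$. The in-phase state has frequency $1-\omega$. Its eigenvalues are $-\epsilon$ and the roots of

$$
\lambda^2+\lambda(\epsilon+A\mu)+\epsilon D\mu=0,\tag{3}
$$

where $\mu\in[0,2]$ runs over the eigenvalues of $I-K$ (cf. [1,8]).

The reduced model of [1] is

$$
\dot\theta=\omega-\kappa f(\theta),\qquad \dot\kappa=-\epsilon(\kappa+g(\theta)).\tag{4}
$$

A *rotation* $\Gamma$ is a periodic orbit of (4) that winds around the cylinder. After a time shift, it has the form $\theta_*=\tau+\xi_*(\tau)$ with $\tau=\nu_*t$, where $\xi_*$ is $2\pi$-periodic with mean $\langle\xi_*\rangle=0$. Its nontrivial Floquet exponent is $\lambda_*=-\epsilon-\langle\kappa f'(\theta_*)\rangle$. The rotation is *hyperbolic* if $\lambda_*\ne0$.

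## 3 Solitary states of the full network

Call the solitary node $s$. Number the other $n=N-1$ nodes consecutively by $\mathbb Z_n$, so that $s$ lies between $0$ and $1$. Its neighbors form the set $\mathcal N=\{1-P,\dots,P\}$. From now on, $\sim$ and $K$ refer to $\mathbb Z_n$. Functions on $\mathbb Z_n$ are treated as periodic sequences, so neighbors are counted with multiplicity when $n=2P$.

A *solitary state* is a solution

$$
\phi_i=\Omega t+\chi_i+\xi_i(\tau)\quad(i\in\mathbb Z_n),\qquad
\phi_s=\Omega t+\tau+\xi_s(\tau),\qquad \tau=\nu t,\tag{5}
$$

with $\nu\neq0$ and $\chi_i\in\mathbb R$. All $\xi$ and all weights are $2\pi$-periodic in $\tau$, and all $\xi$ have mean zero. Together with $\chi_1=0$, this form fixes the time shift and the phase shift. The state is *symmetric* if it is invariant under the reflection $i\mapsto1-i$. With $\|\cdot\|$ the supremum norm, put

$$
\delta(\chi)=\max_{i\sim j}|\chi_i-\chi_j|,\qquad
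\Delta=\delta(\chi)+\max_{i\in\mathbb Z_n}\|\xi_i\|+\|\xi_s-\xi_*\|+|\nu-\nu_*|.
$$

Note that $\Delta$ restricts only the phase differences of neighbors.

**Theorem 1.** *Assume $\epsilon>2\cos\alpha\sin\beta$ and $\sin(\alpha+\beta)\neq0$, and let $\Gamma$ be a hyperbolic rotation of (4). There are $P_0,r,C>0$, depending only on $\alpha,\beta,\epsilon,\Gamma$, such that the following holds for all $P\ge P_0$ and all $N\ge2P+1$.*

1. *System (1) has exactly one symmetric solitary state with $\Delta\le r$. It satisfies $\Delta+|\Omega-1+\omega|\le C/P$.*
2. *Its Floquet multiplier $1$ has algebraic multiplicity two, and no other multiplier lies on the unit circle.*
3. *The number of multipliers outside the unit circle is*
$$
\mathbf 1_{\{\lambda_*>0\}}+(N-2)\,\mathbf 1_{\{\sin(\alpha+\beta)>0\}}.\tag{6}
$$

*In particular, the state is exponentially stable modulo time and phase shifts if and only if $\lambda_*<0$ and $\sin(\alpha+\beta)<0$.*

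The first assumption holds automatically for $\alpha\in[0,\pi/2]$ and $\beta\in[-\pi,0]$, which is where [1] observes solitary states. Below, the constants $C,c>0$ and those implied by $O(\cdot)$ depend only on $\alpha,\beta,\epsilon,\Gamma$.

## 4 Analysis of solitary states

### 4.1 Switching on the solitary node

Closing the gap at $s$ gives the ring $\mathbb Z_n$ exactly $P$ links that the true network lacks. They pair each $i\in\mathcal N$ with a partner $i^*$, where $i^*=i-P$ for $i\geq1$ and $i^*=i+P$ for $i\le0$. For $p\in[0,1]$ consider

$$
\begin{aligned}
\dot\phi_i&=1-\eta\sum_{j\sim i}\kappa_{ij}f(\phi_i-\phi_j)
+p\eta\mathbf 1_{\mathcal N}(i)\big[\kappa_{ii^*}f(\phi_i-\phi_{i^*})-\kappa_{is}f(\phi_i-\phi_s)\big],\\
\dot\phi_s&=1-\eta\sum_{j\in\mathcal N}\kappa_{sj}f(\phi_s-\phi_j),
\end{aligned}\tag{7}
$$

where all weights adapt as in (1).

At $p=1$ this is system (1) together with the weights $\kappa_{ii^*}$. These act on nothing and contribute only the exponent $-\epsilon$. At $p=0$, an in-phase background together with $\Gamma$ is an exact solution.

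Write $\partial=d/d\tau$ and $R_\lambda=\epsilon(\epsilon+\lambda+\nu\partial)^{-1}$ on periodic functions. Periodic weights satisfy $\kappa_{ij}=-R_0g(\phi_i-\phi_j)$. With $H[x]=f(x)R_0g(x)$, the ansatz (5) solves (7) if and only if

$$
\Omega+\nu\xi_i'=1+\eta\sum_{j\sim i}H[\phi_i-\phi_j]+p\eta\mathbf 1_{\mathcal N}(i)\big(H[\phi_i-\phi_s]-H[\phi_i-\phi_{i^*}]\big),\tag{8}
$$

$$
\Omega+\nu+\nu\xi_s'=1+\eta\sum_{j\in\mathcal N}H[\phi_s-\phi_j].\tag{9}
$$

The weights can be eliminated in the same way for Floquet solutions $e^{\lambda t}x(\nu t)$ with $\operatorname{Re}\lambda>-\epsilon$. Define

$$
H_\lambda[z]y=f'(z)\,(R_0g(z))\,y+f(z)R_\lambda(g'(z)y),
$$

and abbreviate $H_{ij}=H_\lambda[\phi_i-\phi_j]$. The Floquet problem becomes $L(\lambda)x=0$, where

$$
\begin{aligned}
(Lx)_i&=(\lambda+\nu\partial)x_i-\eta\sum_{j\sim i}H_{ij}(x_i-x_j)
-p\eta\mathbf 1_{\mathcal N}(i)\big[H_{is}(x_i-x_s)-H_{ii^*}(x_i-x_{i^*})\big],\\
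(Lx)_s&=(\lambda+\nu\partial)x_s-\eta\sum_{j\in\mathcal N}H_{sj}(x_s-x_j).
\end{aligned}\tag{10}
$$

We have $H_\lambda[0]=-a(\lambda+\nu\partial)$ with $a(z)=(Az+\epsilon D)/(z+\epsilon)$. The in-phase background and the rotation therefore give the operators

$$
L_0(\lambda)=\lambda+\nu\partial+a(\lambda+\nu\partial)(I-K),\qquad
L_*(\lambda)=\lambda+\nu_*\partial-H_\lambda[\theta_*],
$$

where $\nu=\nu_*$ inside $H_\lambda[\theta_*]$.

The operator $L_*(0)$ is Fredholm of index zero. Its kernel is spanned by $v_*=1+\xi_*'$, which has mean one. By hyperbolicity, $L_*'(0)v_*$ is not in its range. Hence

$$
B_*(y,\sigma)=L_*(0)y+\sigma L_*'(0)v_*\tag{11}
$$

is an isomorphism from $\{y\in C^1:\langle y\rangle=0\}\times\mathbb C$ onto the continuous periodic functions.

### 4.2 Existence and stability

Let $d(i,j)$ be the distance on $\mathbb Z_n$. Put $w_i=e^{-\gamma d(i,0)/P}$, with $\gamma>0$ as in Lemma 2 below. The next two propositions are proved in Apps. A and B. Both hold for small $r$ and large $P$, uniformly in $N$ and $p$.

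**Proposition 1.** *Every symmetric solitary state of (7) with $\Delta\le r$ satisfies*

$$
\Delta+|\Omega-1+\omega|\le Cp\eta,\qquad \|\xi_i\|+\|\xi_i'\|\le Cp\eta w_i,\qquad \|\xi_s'-\xi_*'\|\le Cp\eta .
$$

**Proposition 2.** *Every such state has property 2 of Theorem 1.*

*Proof of Theorem 1.* Fix $P$ large and $N\geq 2P+1$. Let $\mathcal S$ be the set of pairs consisting of $p\in[0,1]$ and a symmetric solitary state of (7) with $\Delta\le r$. This set is compact, because its elements are solutions of an ordinary differential equation with bounded initial data and bounded periods. By Proposition 1, $\Delta<r$ on $\mathcal S$.

Modulo the phase shift, each state is a periodic orbit whose multiplier $1$ is simple, by Proposition 2. The implicit function theorem, applied in the fixed subspace of the reflection, continues it uniquely in $p$. Thus $\mathcal S\to[0,1]$ is a finite covering. At $p=0$, Proposition 1 forces $\Delta=0$, so the covering has one sheet. This proves statements 1 and 2.

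By Proposition 2, the number of unstable multipliers is constant in $p$. At $p=0$ the variational equation is block triangular. Its exponents are $0$, $\lambda_*$, $-\epsilon$, and the roots of (3) for the ring $\mathbb Z_n$. Our assumption gives $\epsilon+A\mu>0$ for $\mu\in[0,2]$. Each of the $n-1=N-2$ eigenvalues $\mu>0$ therefore contributes no unstable root if $D>0$, and exactly one if $D<0$. This gives (6).

The last assertion follows from the principle of linearized stability for periodic orbits. ∎

## 5 Emergence of solitary states for slow adaptation

We now verify the hypothesis on $\Gamma$. Let $0<\alpha<\pi/2$ and $-\pi<\beta<0$, so that $\omega>0$. Part (b) below uses the averaging familiar from two-oscillator models [12,13].

**Proposition 3.** *(a) Suppose that $0<\bar\kappa<\omega$ and $\epsilon(1+\pi\bar\kappa/2)\le\bar\kappa(\omega-\bar\kappa)$. Then (4) has a rotation $\Gamma_0$ with $|\kappa|\le\bar\kappa$ that is invariant under $(\theta,\kappa)\mapsto(\theta+\pi,-\kappa)$. If also $\pi|b|>4\omega\bar\kappa/(\omega-\bar\kappa)^2$, then $\lambda_*$ has the sign of $-b$.*

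*(b) If $-\pi/2-\alpha<\beta<-\pi/2$ and $\epsilon$ is small, there are two further rotations $\Gamma_\pm$, both with $\lambda_*>0$.*

*Proof.* For $|\kappa|<\omega$, orbits solve $d\kappa/d\theta=G:=-\epsilon(\kappa+g)/(\omega-\kappa f)$.

(a) Consider the continuous functions with $\kappa(\theta+\pi)=-\kappa(\theta)$ and $|\kappa|\le\bar\kappa$. The map $\kappa\mapsto-\frac12\int_\theta^{\theta+\pi}G$ is continuous and compact. It preserves this set, since its values are bounded by $\epsilon(1+\pi\bar\kappa/2)/(\omega-\bar\kappa)$. Schauder's theorem gives $\Gamma_0$.

By (2), the logarithm of its multiplier is

$$
\oint\partial_\kappa G\,d\theta=-\frac\epsilon2\oint\frac{b-\cos(2\theta+\alpha+\beta)}{(\omega-\kappa f)^2}\,d\theta .
$$

The factor $(\omega-\kappa f)^{-2}$ lies between $W_-=(\omega+\bar\kappa)^{-2}$ and $W_+=(\omega-\bar\kappa)^{-2}$. In the last integral, the term with $b$ has modulus at least $2\pi|b|W_-$. The cosine has mean zero, so its term has modulus at most $2(W_+-W_-)$. The stated condition makes the first term dominate.

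(b) The return map is $\kappa\mapsto\kappa+\epsilon\mathcal M(\kappa)+O(\epsilon^2)$, in $C^1$ on compact subsets of $(-\omega,\omega)$. Write $g=\cos(\alpha-\beta)f+\sin(\beta-\alpha)f'$ and $\varrho=\sqrt{\omega^2-\kappa^2}$. Integration gives

$$
\mathcal M(\kappa)=-\oint\frac{\kappa+g}{\omega-\kappa f}\,d\theta=-\frac{2\pi\kappa\,(\varrho+\cos\alpha\cos\beta)}{\varrho(\omega+\varrho)}.
$$

In the stated range, $0<-\cos\alpha\cos\beta<\omega$. Hence $\mathcal M$ has two nonzero roots, and $\mathcal M'>0$ at both. ∎

For $b\ne0$ and small $\epsilon$, part (a) applies with $\bar\kappa=2\epsilon/\omega$. Theorem 1 then yields the following.

**Corollary.** *Fix $(\alpha,\beta)$ in one of the ranges below, and then fix a sufficiently small $\epsilon$. For all large $P$ and all $N\ge2P+1$, the ring has the listed solitary states.*

| Rotation | Range of $\beta$ | Unstable multipliers |
|---|---|---|
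| $\Gamma_0$ | $-\pi<\beta<-\pi/2-\alpha$ | $1$ |
| $\Gamma_0$ | $-\pi/2-\alpha<\beta<-\alpha$ | $0$ (stable) |
| $\Gamma_0$ | $-\alpha<\beta<0$ | $N-2$ |
| $\Gamma_\pm$ | $-\pi/2-\alpha<\beta<-\pi/2$ | $1$ |

Part (a) also covers the values $\alpha=0.1\pi$, $\beta=-0.3\pi$, $\epsilon=0.01$, at which [1] displays a single solitary node. Here $\omega=1/4$. With $\bar\kappa=0.06$, the two conditions read $0.01094\ldots\le0.0114$ and $2.54\ldots>1.66\ldots$. For these parameters, every ring with sufficiently large $P$ therefore has a stable solitary state.

## 6 Full ring versus reduced model: the differences

The first difference concerns the loss of stability. For $\alpha=0.1\pi$ and $\epsilon=0.01$, the stable rotation in [1] persists up to a homoclinic bifurcation near $\beta=-0.056\pi$. By (6), the corresponding network state has at least $N-2$ unstable directions as soon as $\beta>-0.1\pi$. For large $P$, stability is thus lost before that bifurcation is reached.

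The second difference concerns the background. Let $V_*=\omega+\langle H[-\theta_*]\rangle$, evaluated at $\nu=\nu_*$. To leading order, $\eta V_*$ is the frequency shift that the solitary node induces in each neighbor.

**Theorem 2.** *In Theorem 1, assume also that $bV_*>0$. Let $P\to\infty$ and $N/(4P^2)\to\ell\in(0,\infty]$, and let $q>0$ solve $q\tanh(q\ell)=12bV_*/D^2$. Then*

$$
P^2(\Omega-1+\omega)\to\frac{D^2q^2}{48\,b},\qquad
\max\chi-\min\chi\sim\frac{|D|}{2|b|}\ln\cosh\frac{qN}{4P^2}.
$$

For $\Gamma_0$, the function $g(-\theta_*)$ has mean zero by symmetry. Hence $R_0g(-\theta_*)=O(\epsilon)$ and $V_*=\omega+O(\epsilon)$. Theorem 2 therefore applies at every point of the stability window, for small $\epsilon$.

The in-phase background assumed in [1] thus fails once $N$ is of order $P^2$. For $N\gg P^2$, the phase spread is asymptotic to $3|V_*|N/(2|D|P^2)$ and diverges, although the state remains stable.

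The solitary node acts as a pacemaker. This mechanism, and its analysis by the Cole–Hopf transformation, are known for imposed inhomogeneities in oscillatory media [14–16]. Here the inhomogeneity is created by the dynamics of identical oscillators.

## 7 Conclusion

For large coupling range and every ring length, each hyperbolic rotation of the planar model of [1] generates a solitary state of the network. Stability of the rotation becomes necessary and sufficient once it is supplemented by $\sin(\alpha+\beta)<0$. Formula (6) gives the full unstable dimension.

The threshold $P_0$ is not explicit and depends on $\epsilon$, so we make no claim about a particular range such as $P=20$. Convergence rates and basins of attraction may depend on $N$. States with several solitary nodes, and the global bifurcations themselves, are not treated here.

## Appendix A: From fluxes to phase differences

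### A.1 Two linear estimates

Define the flux through the cut between $k$ and $k+1$ by

$$
F_k(\chi)=\eta^2\sum_{i\le k<j\le i+P}(\chi_j-\chi_i).
$$

Then

$$
F_k-F_{k-1}=\eta((K-I)\chi)_k,\qquad
|F_k|\le\frac\eta2\sum_{j\sim k}|\chi_j-\chi_k|.\tag{12}
$$

For symmetric $\chi$ we have $F_{-k}=-F_k$, and in particular $F_0=0$. Counting pairs gives

$$
F_k(\chi)=\sigma_P\sum_{|l|<P}\pi_l(\chi_{k+l+1}-\chi_{k+l}),\tag{13}
$$

where $\sigma_P\pi_l=\eta^2(P-|l|)(P-|l|+1)/2$ and $\sigma_P=\eta^2\sum_{j=1}^Pj^2\ge P/12$. Thus $\sum_l\pi_l=1$ and $\pi_l\le6\eta$.

**Lemma 1.** $\delta(\chi)\le12\big(\max_k|F_k(\chi)|+\|(K-I)\chi\|\big)$.

*Proof.* Let $y_i=\chi_{i+j}-\chi_i$ with $1\le j\le P$. Summing $j$ consecutive instances of (13) gives $|\sum_l\pi_ly_{k+l}|\le12\max|F|$. After changing the sign if necessary, choose $k$ with $y_k=\|y\|$. Then

$$
y_k-\sum_l\pi_ly_{k+l}\le6\eta\sum_{i\sim k}(y_k-y_i)=6((I-K)y)_k\le12\|(K-I)\chi\|.\qquad∎
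$$

Consider matrices $T$ whose entries are numbers or bounded operators on continuous periodic functions. Let $\|T\|_\gamma$ be the largest row or column sum of $\|T_{ij}\|e^{\gamma d(i,j)/P}$. This norm is submultiplicative.

**Lemma 2.** *There are $\rho_0,\gamma>0$ such that the following holds for $\nu$ near $\nu_*$.*

*(a) For $|\lambda|\le\rho_0$, the operator $L_0(\lambda)$ is invertible on functions of mean zero, with $\|L_0^{-1}\|_\gamma\le C$.*

*(b) For $\rho>0$ and imaginary $\lambda$ with $\rho\le|\lambda|\le|\nu|/2$, it is invertible on all periodic functions, with $\|L_0^{-1}\|_0\le C(\rho)$.*

*Proof.* On the mode $e^{\mathrm ik\tau}$, put $z=\lambda+\mathrm ik\nu$. There $L_0$ acts as $Z=z_1-z_2K$, with $z_1=z+a(z)$ and $z_2=a(z)$. Its eigenvalues are

$$
\frac{z^2+z(\epsilon+A\mu)+\epsilon D\mu}{z+\epsilon}.
$$

For imaginary $z\neq0$ and $\mu\in[0,2]$, the numerator has nonzero imaginary part. By compactness and the behavior at large $k$, this expression has modulus at least $c(1+|k|)$ in both cases, provided $\rho_0$ is small. Taking $\mu=1$ gives the same bound for $z_1$. Moreover,

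$$
Z^{-1}=z_1^{-1}+z_2z_1^{-2}K+z_2^2z_1^{-2}KZ^{-1}K.
$$

We now use the Combes–Thomas argument [17]. Conjugation by $\operatorname{diag}(e^{2\gamma d(\cdot,j)/P})$ changes $K$ by $O(\gamma)$ in the $\ell^2$ operator norm. For small $\gamma$, the conjugate of $Z^{-1}$ therefore remains bounded. The rows and columns of $K$ have $\ell^2$ norm $O(\sqrt\eta)$, so

$$
|(KZ^{-1}K)_{ij}|\le C\eta e^{-2\gamma d(i,j)/P}.
$$

Consequently $\|Z^{-1}-z^{-1}I\|_\gamma=O((1+|k|)^{-2})$, which is summable in $k$. The remaining multiplier $z^{-1}=(\mathrm ik\nu)^{-1}+O(k^{-2})$ is convolution with a bounded function. ∎

### A.2 Proof of Proposition 1

*Oscillating part.* Write $\chi_{ij}=\chi_i-\chi_j$ and $\xi_{ij}=\xi_i-\xi_j$. On background links,

$$
H[\chi_{ij}+\xi_{ij}]=h(\chi_{ij})+H_0[\chi_{ij}]\xi_{ij}+O(\|\xi_{ij}\|^2).
$$

Here $H_0[\chi_{ij}]=-a(\nu\partial)+O(r)$ is a Fourier multiplier, so the linear term has mean zero. Subtracting the mean from (8) gives

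$$
(L_0(0)\xi)_i=O(r)\Big(\|\xi_i\|+\eta\sum_{j\sim i}\|\xi_j\|\Big)+O(p\eta)\mathbf 1_{\mathcal N}(i).
$$

By Lemma 2(a), the quantity $\max_i\|\xi_i\|/w_i$ is at most $Cr$ times itself plus $Cp\eta$. For small $r$ this gives $\|\xi_i\|\le Cp\eta w_i$. The equation then gives the same bound for $\xi_i'$.

*Mean part.* Averaging (8) yields

$$
\eta\sum_{j\sim i}\big(h(\chi_{ij})+\omega\big)+V_i=\Omega-1+\omega,\tag{14}
$$

where

$$
V_i=p\eta\mathbf 1_{\mathcal N}(i)\big\langle H[\phi_i-\phi_s]-H[\phi_i-\phi_{i^*}]\big\rangle+O(p^2\eta^2w_i)=O(p\eta w_i).\tag{15}
$$

Suppose first that $b=0$. Then $h+\omega$ is odd, and summing (14) over $i$ gives $n(\Omega-1+\omega)=\sum_iV_i=O(p\eta P)$. Partial sums of (14), starting from the cut at $0$, give $F_k(\chi)=O(p\eta+\delta(\chi)^3)$. The same bound holds for $(K-I)\chi$. Lemma 1 yields $\delta(\chi)\le Cp\eta$.

Now let $b\ne0$, and put

$$
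\psi=\frac{2b}{D}\chi,\qquad W=\frac{2b}{D^2}V,\qquad E=\frac{2b}{D^2}(\Omega-1+\omega),\qquad\delta=\delta(\psi).
$$

By (2), equation (14) becomes

$$
(K-I)\psi+Q+W=E,\qquad Q_i=\big(\tfrac12+O(\delta)\big)\,\eta\sum_{j\sim i}(\psi_j-\psi_i)^2.\tag{16}
$$

By (12), $Q_k\ge F_k(\psi)^2$ for small $r$. The function $u=e^\psi$ satisfies

$$
((K-I)u)_i=(E-W_i+O(\delta^3))\,u_i.\tag{17}
$$

The left side of (17) sums to zero. For small $\delta$ we have $\sum_iw_iu_i\le CPu_0$ and $\sum_iu_i\ge cu_0\min(n,P/\delta)$. Hence

$$
|E|\le C\big(\delta^3+p\eta\delta+p\eta P/n\big).\tag{18}
$$

Let $Y=\max_kF_k(\psi)$, which equals $\max_k|F_k(\psi)|$ by symmetry. Lemma 1, (16) and (18) give $\delta\le12Y+C(p\eta+\delta^2)$. Therefore

$$
\delta\le C(Y+p\eta).\tag{19}
$$

Suppose $Y>0$. Let $F_{k_1}=Y$, and let $k_0$ be the last index before $k_1$ with $F_{k_0}\le Y/2$. Since $F_0=0$, we have $k_1-k_0\le n$. For $k_0<k\le k_1$, equations (12) and (16) give

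$$
F_k-F_{k-1}\le\eta\big(|W_k|+|E|-Y^2/4\big).
$$

Sum over these $k$, and use $\eta\sum_k|W_k|\le Cp\eta$ together with (18). This yields

$$
Y/2\le Cp\eta+\eta n\big(C\delta^3+Cp\eta\delta-Y^2/4\big)_+ .
$$

If $Y$ exceeds a sufficiently large multiple of $p\eta$, the last term vanishes, by (19) and the smallness of $r$. Thus $Y\le Cp\eta$ in every case, whatever the value of $n$. By (18) and (19), $\delta+|E|\le Cp\eta$.

*Solitary node.* With these bounds, (9) reads

$$
\nu(1+\xi_s')-\omega-H[\tau+\xi_s]=O(p\eta).
$$

The left side vanishes at $(\xi_*,\nu_*)$. Its derivative there is $B_*$, since $\partial_\nu H[\theta_*]=\partial_\lambda H_\lambda[\theta_*]v_*$ at $\lambda=0$. Put $\Delta_s=\|\xi_s-\xi_*\|_{C^1}+|\nu-\nu_*|$. The nonlinear remainder is $O(r\Delta_s)$, so inverting $B_*$ gives $\Delta_s\le Cp\eta+Cr\Delta_s$. Hence $\Delta_s\le Cp\eta$. ∎

## Appendix B: Stability analysis for solitary states

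### B.1 A sector estimate

For $m>0$ and $X\in\mathbb C^n$, define

$$
\langle X,X'\rangle_m=\sum_im_iX_i\bar X'_i,\qquad
\mathcal E(X)=\frac\eta2\sum_i\sum_{j\sim i}m_i|X_i-X_j|^2 .
$$

The next lemma resembles the sector condition for nonreversible Markov generators [18]. Here the rates may have either sign.

**Lemma 3.** *Let $S$ be a real matrix that commutes with the reflection and satisfies $S\mathbf 1=0$ and $\|S\|_\gamma=O(\eta)$. Put $\mathcal A=I-K+S$. For large $P$, there is a vector $m>0$ with $m^T\mathcal A=0$ and $\delta(\ln m)\le C\eta$ such that*

$$
|\langle\mathcal AX,X\rangle_m-\mathcal E(X)|\le C\eta\,\mathcal E(X)\qquad\text{for all }X\in\mathbb C^n.\tag{20}
$$

*Proof.* Lift $S$ to a periodic kernel on $\mathbb Z\times\mathbb Z$ by assigning each entry to the shortest offset, splitting ties equally. Sums over all sites or all pairs are taken modulo the period. With $c_{ij}=\eta\mathbf 1_{i\sim j}-S_{ij}$, we have $(\mathcal AX)_i=\sum_jc_{ij}(X_i-X_j)$.

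In Steps 1–3, suppose that $m>0$ is symmetric, that $m^T\mathcal A=0$, and that $\delta=\delta(\ln m)$ is below a small fixed constant $\delta_0$.

*Step 1: gradient bound.* The current $J_{ij}=m_ic_{ij}-m_jc_{ji}$ is antisymmetric and satisfies $\sum_jJ_{ij}=0$. Its flux $\sum_{i\le k<j}J_{ij}$ is therefore independent of $k$, and it vanishes at $k=0$ by symmetry. It follows that

$$
F_k(m)=\eta\sum_{i\le k<j}(m_jS_{ji}-m_iS_{ij})=O(\eta)m_k.
$$

Also $((K-I)m)_k=(S^Tm)_k=O(\eta)m_k$. For $i,j$ within distance $P$ of $k$, we have $\ln m_j-\ln m_i=(m_j-m_i)/m_k+O(\delta^2)$. Lemma 1, applied to $\ln m$, gives $\delta\le C(\eta+\delta^2)$. Hence $\delta\le C\eta$.

*Step 2: path estimate.* Put $Z=KX$. For $i<j$, let $\Lambda_{ij}=\Lambda_{ji}$ be the length of the polygonal path $X_i,Z_i,Z_{i+1},\dots,Z_j,X_j$ in $\mathbb C$. We claim that every kernel $T$ satisfies

$$
\sum_{i,j}m_i|T_{ij}|\Lambda_{ij}^2\le C\|T\|_{\gamma/2}\,\mathcal E(X).\tag{21}
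$$

Jensen's inequality gives $\sum_im_i|X_i-Z_i|^2\le2\mathcal E$. Furthermore,

$$
Z_{k+1}-Z_k=\eta(X_{k+1+P}-X_{k+1}+X_k-X_{k-P}).
$$

Averaging the triangle inequality over intermediate sites gives $\sum_km_k|X_{k+P}-X_k|^2\le C\mathcal E$. Therefore $P^2\sum_km_k|Z_{k+1}-Z_k|^2\le C\mathcal E$.

By the Cauchy–Schwarz inequality,

$$
\Lambda_{ij}^2\le3\Big(|X_i-Z_i|^2+|X_j-Z_j|^2+|j-i|\sum_{k=i}^{j-1}|Z_{k+1}-Z_k|^2\Big).
$$

The first two terms are controlled by the row and column sums of $T$. For the third, the sum of $m_i|T_{ij}||i-j|$ over the pairs that straddle the cut $k$ is at most $CP^2m_k\|T\|_{\gamma/2}$. This proves (21).

*Step 3: the quadratic form.* Since $\sum_jJ_{ij}=0$,

$$
\langle\mathcal AX,X\rangle_m=\mathcal E(X)-\frac12\sum_{i,j}m_iS_{ij}|X_i-X_j|^2-\mathrm i\sum_{i<j}J_{ij}\operatorname{Im}(\bar X_iX_j).
$$

The second term is $O(\eta)\mathcal E$ by (21). For the third, close the path of Step 2. The resulting polygon has signed area $O(\Lambda_{ij}^2)$, which means that

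$$
\operatorname{Im}(\bar X_iX_j)=\operatorname{Im}(\bar X_iZ_i)-\operatorname{Im}(\bar X_jZ_j)+\sum_{k=i}^{j-1}\operatorname{Im}(\bar Z_kZ_{k+1})+O(\Lambda_{ij}^2).
$$

Multiply by $J_{ij}$ and sum over $i<j$. The endpoint terms cancel because $\sum_jJ_{ij}=0$. The sum over $k$ cancels because all fluxes of $J$ vanish. By Step 1, $|J_{ij}|\le m_iT_{ij}$ for a kernel with $\|T\|_{\gamma/2}=O(\eta)$. Hence (21) bounds the remainder by $C\eta\mathcal E$, which proves (20).

*Step 4: existence of $m$.* Replace $S$ by $tS$ with $t\in[0,1]$. Consider the set of $t$ for which a positive symmetric left null vector with $\delta(\ln m)\le C\eta$ exists, normalized by $\sum_im_i=1$. This set contains $0$ and is closed.

At each of its points, (20) shows that the kernel of $\mathcal A$ consists of the constants. Since $m^T\mathbf 1\neq0$, the eigenvalue $0$ is simple. For nearby $t$, the normalized left null vector is therefore unique and continuous. In particular it is symmetric and positive, with $\delta(\ln m)<\delta_0$. Step 1 restores the bound $C\eta$. The set is thus open and equals $[0,1]$. ∎

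### B.2 Proof of Proposition 2

It suffices to consider imaginary $\lambda$ with $|\lambda|\le|\nu|/2$. By Proposition 1, the blocks of (10) have the following form.

- The background block is $L_0(\lambda)+O(\eta)$ in $\|\cdot\|_\gamma$.
- The solitary block is $L_*(\lambda)+O(\eta)$, as an operator from $C^1$ to $C^0$.
- The action of $x_s$ on node $i$ is $O(\eta)\mathbf 1_{\mathcal N}(i)$.
- The action of $x_j$ on $s$ is $O(\eta)\mathbf 1_{\mathcal N}(j)$.

*Reduction near $\lambda=0$.* The phase shift $e=\mathbf 1$ lies in the kernel of $L(0)$. So does the time shift $v$, given by $v_i=\xi_i'$ and $v_s=1+\xi_s'$. Put $v^\lambda=\lambda^{-1}L(\lambda)v$. This function is analytic in $\lambda$, and Proposition 1 gives

$$
v_i^\lambda=O(\eta w_i),\qquad v_s^\lambda=L_*'(0)v_*+O(\eta+|\lambda|).
$$

Decompose $x=y+\zeta v$ with $\langle y_s\rangle=0$, and put $\sigma=\lambda\zeta$. The equation becomes

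$$
L(\lambda)y+\sigma v^\lambda=0.\tag{22}
$$

For complex $\lambda$ in a small fixed disc, the $s$-component of (22) acts on $(y_s,\sigma)$ as a small perturbation of $B_*$. Solving it gives $(y_s,\sigma)=\eta\sum_{j\in\mathcal N}O(1)y_j$.

Substitution into the background equations adds entries of size $O(\eta^2w_i)\mathbf 1_{\mathcal N}(j)$. These equations therefore have the form $(L_0(\lambda)+T(\lambda))y=0$ with $\|T\|_{\gamma/2}=O(\eta)$.

By Lemma 2(a) and a Neumann series, we can now eliminate the parts of the $y_i$ with mean zero. The means $X_i=\langle y_i\rangle$ satisfy

$$
M(\lambda)X=0,\qquad M(\lambda)=\lambda+a(\lambda)(I-K)+S(\lambda),\qquad\|S(\lambda)\|_{\gamma/2}=O(\eta).
$$

The matrix $S(\lambda)$ is analytic, commutes with the reflection, and is real at $\lambda=0$. At $\lambda=0$, the pair $y=e-v$, $\sigma=0$ solves (22) and has $X=\mathbf 1$. Hence $S(0)\mathbf 1=0$.

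Apply Lemma 3 to $S(0)/D$, with $\gamma/2$ in place of $\gamma$. Since $a(0)=D$, Cauchy's estimate on a smaller disc gives

$$
M(\lambda)=\lambda+a(\lambda)\mathcal A+O(\eta|\lambda|)\quad\text{in }\|\cdot\|_{\gamma/2}.
$$

Because $\delta(\ln m)\le C\eta$, Schur's test bounds the error term in $\ell^2(m)$ as well. Consequently

$$
\langle M(\lambda)X,X\rangle_m=\lambda(1+O(\eta))\langle X,X\rangle_m+D\big(1+O(\eta+|\lambda|)\big)\mathcal E(X).\tag{23}
$$

*Small nonzero $\lambda$.* Let $\lambda$ be imaginary with $0<|\lambda|\le\rho$, for a small fixed $\rho$, and let $X\ne0$. The first term in (23) is nonzero and lies in a narrow sector about the imaginary axis. The second lies in a narrow sector about the real axis. They cannot cancel, so $\lambda$ is not a Floquet exponent.

*Multiplicity of $\lambda=0$.* The kernel of $M(0)=D\mathcal A$ is spanned by $\mathbf 1$. Moreover, $m^TM'(0)\mathbf 1=(1+O(\eta))\sum_im_i\ne0$. Thus $\det M$ has a simple zero at $0$.

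The multiplicity of a characteristic value of an analytic Fredholm family is additive under products, and it is unchanged by eliminating an invertible block [19]. For the full variational operator, it equals the algebraic multiplicity of the corresponding Floquet multiplier. All our eliminations involve invertible blocks, and the substitution $\sigma=\lambda\zeta$ contributes one further factor $\lambda$. The multiplier $1$ therefore has multiplicity two.

*Remaining $\lambda$.* Let $\lambda$ be imaginary with $\rho\le|\lambda|\le|\nu|/2$. The exponents of $\Gamma$ are $0$ and $\lambda_*\ne0$ modulo $\mathrm i\nu_*$, so the solitary block has a uniformly bounded inverse. Eliminating $x_s$ leaves $L_0(\lambda)+O(\eta)$. By Lemma 2(b), this is invertible for large $P$. ∎

## Appendix C: Phase profile of the background

We prove Theorem 2 in the notation of App. A.2, with $p=1$. By (15) and Proposition 1,

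$$
W_i=\frac{2bV_*}{D^2}\eta\mathbf 1_{\mathcal N}(i)+O(\eta^2w_i).
$$

Since $\ell>0$, estimate (18) shows that $\hat E=6E/\eta^2$ is bounded. Define

$$
\bar u_k=\sum_l\pi_lu_{k+l}=u_k(1+O(\eta)),\qquad \Delta x=\frac1{2P^2},\qquad y_k=\frac{\bar u_{k+1}/\bar u_k-1}{\Delta x}.
$$

By (13), $F_k(u)=\sigma_P(\bar u_{k+1}-\bar u_k)$ with $\sigma_P=\frac P{12}(1+O(\eta))$. Hence $y_k=O(1)$, and (12) and (17) give

$$
\frac{y_k-y_{k-1}}{\Delta x}=\hat E-y_{k-1}^2-\frac{6W_k}{\eta^2}(1+O(\eta))+O(\eta).\tag{24}
$$

By symmetry, $y_0=0$ and $y_{\lfloor n/2\rfloor}=o(1)$. In the variable $x=k\Delta x$, the antipode lies at $n/(4P^2)\to\ell$. On the half ring, the term with $W$ concentrates at $x=0$ and has total mass tending to $v_0=12bV_*/D^2>0$.

Pass to a subsequence along which $\hat E\to E_\infty$. Then $y$ converges, locally uniformly away from $x=0$, to a bounded solution of

$$
y'=E_\infty-y^2,\qquad y(0+)=-v_0 .
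$$

If $\ell<\infty$, the condition $y(\ell)=0$ forces $E_\infty=q^2$ and $y=-q\tanh(q(\ell-x))$, where $q\tanh(q\ell)=v_0$.

If $\ell=\infty$, boundedness forces $E_\infty=q^2$ with $q\ge v_0$. If $q>v_0$, the solution approaches the attracting equilibrium $q$. The errors in (24) are uniformly small away from $x=0$, so $y_k$ would stay near $q$ up to the antipode. This contradicts $y_{\lfloor n/2\rfloor}=o(1)$, so $q=v_0$. Now follow (24) backwards from the antipode. In this direction $-q$ is attracting, so $y$ lies within any given distance of $-q$ outside layers of bounded length.

In both cases the limit is independent of the subsequence. The frequency law follows from $\Omega-1+\omega=D^2\eta^2\hat E/(12b)$. The phase spread follows by summing $\ln(\bar u_{k+1}/\bar u_k)=y_k\Delta x\,(1+o(1))$ and using $\chi=\frac D{2b}\ln u$. ∎
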